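\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\BB}{{\cal B}}
\newcommand{\GG}{{\cal G}}
\newcommand{\II}{{\cal I}}
\newcommand{\LL}{{\cal L}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\RR}{{\cal R}}
\newcommand{\UU}{{\cal U}}
\newcommand{\WW}{{\cal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\operatorname{v.p.}\!}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Generic final dynamics in a thermostat\\ with arbitrary spectrum}
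\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian system with finitely many degrees of freedom is coupled to a continuum of harmonic oscillators (a thermostat). Their frequencies fill an arbitrary open set, for instance one narrow band. The interaction is linear in the thermostat variables and is not assumed to be small. We prove that for a generic interaction every solution of finite energy splits, in the energy norm, into a free wave and a part which tends to a single equilibrium or to a single periodic orbit. If the spectrum contains a half-line, only equilibria remain.
\end{abstract}

\section{Introduction}

When a finite-dimensional Hamiltonian system is attached to a linear medium with continuous spectrum, waves carry a part of its energy away. The total system is conservative, but its finite-dimensional part behaves as if it were damped. We ask which motions survive this damping.

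Treschev \cite{Tr} considered a medium made of independent oscillators, a thermostat. He showed that finiteness of the energy forbids the final motion to excite frequencies from the spectrum $\sigma$ of the thermostat. He deduced that a nonlinear oscillator with one degree of freedom comes to rest if $\sigma$ contains all nonzero frequencies. Related results are in \cite{KSK,Din}. His method was extended to linear systems \cite{Dy1}, to nonlinear systems with at least as many thermostats as degrees of freedom \cite{Sau}, and to controllable networks with gapless thermostats \cite{Dy2}. If the complement of $\sigma$ is bounded, certain models with polynomial nonlinearities can be treated by the Titchmarsh convolution theorem \cite{KK}.

These arguments do not determine the final dynamics of a nonlinear system when $\sigma$ is bounded, as it is for a crystal. In this situation periodic motions with no harmonics in $\sigma$ can survive. They are the discrete breathers of MacKay and Aubry \cite{MA}. Aubry and Schilling \cite{AS} derived a spectral restriction for an anharmonic system embedded in a harmonic lattice. It leaves room for quasiperiodic, almost periodic and possibly weakly chaotic final motions. One expects such motions to be exceptional, because combinations of incommensurate frequencies fall into $\sigma$; see \cite{Fl}, and \cite{Sig} for the perturbative regime. The corresponding assertion about all solutions of finite energy is the soliton resolution conjecture for these systems, cf.\ \cite{Sof,KoKo}.

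We prove this assertion for Baire generic interactions which are linear in the thermostat variables. The finite-dimensional system may have any dynamics, the set $\sigma$ may be arbitrarily small, and neither the energy nor the coupling has to be small.

The thermostat and the interaction potential are
$$
 \LL_T=\frac12\int_\sigma \rho\,(\dot\xi^2-\nu^2\xi^2)\,d\nu,\qquad
 V_{\rm int}=U(x)-\int_\sigma\kappa(\nu,x)\,\xi(\nu)\,d\nu .
$$
We put $\zeta=\sqrt\rho\,(\dot\xi+i\nu\xi)$ and $a=\kappa/\sqrt\rho$. Let $z\in T^*M$, $\dim M=m$, be the state of the finite-dimensional system, and let $H_0(z)$ be its Hamiltonian. With $\|\cdot\|$ denoting the $L_2$-norm, the total energy is
\begin{equation}\label{H}
 H(z,\zeta)=H_0(z)+U(x)+\frac12\|\zeta\|^2
   -\im\int\frac{\overline{a(\nu,x)}\,\zeta(\nu)}{\nu}\,d\nu .
\end{equation}
The variable $z$ obeys Hamilton's equations with the Hamiltonian $H(\cdot,\zeta(t))$, and
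\begin{equation}\label{field}
 \dot\zeta=i\nu\zeta+a(\nu,x).
\end{equation}
Equation (\ref{field}) is understood in the Duhamel form. We treat potential interactions for $m\ge2$. For every $m\ge1$ we treat the larger class in which $U$ and $a$ depend on the whole of $z$ and $a$ is complex. We do not prove genericity within the smaller class of products $\kappa(\nu)f(x)$ used in \cite{Tr}, nor within potential interactions for $m=1$.

Section \ref{sec:main} contains the hypotheses and the theorems, and Section \ref{sec:exa} contains examples. In Section \ref{sec:dec} the problem is reduced to non-radiating solutions. Sections \ref{sec:spaces} and \ref{sec:sep} prepare the perturbations. Periodic and aperiodic solutions are studied in Sections \ref{sec:per} and \ref{sec:aper}, and the proofs are completed in Section \ref{sec:end}. Two auxiliary lemmas are proved in Section \ref{sec:lem}.

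\section{Main theorems}\label{sec:main}

We make the following hypotheses.
\medskip

{\bf H1}. {\it The set $\sigma\subset(0,\infty)$ is open and non-empty.}
\smallskip

{\bf H2}. {\it The function $H_0$ is smooth, and the sets $\{H_0\le n\}$ are compact.}
\smallskip

{\bf H3}. {\it The interaction depends on $z$ through $x=\pi(z)\in N$, in one of two ways.}

Case 1. {\it $m\ge2$, $N=M$, $\pi$ is the projection, $a$ is real, and the system is natural: $H_0=\frac12|\dot x|^2+V_0(x)$ for some Riemannian metric.}

Case 2. {\it $m\ge1$, $N=T^*M$, $x=z$, and $a$ is complex.}
\smallskip

{\bf H4}. {\it The functions $a(\cdot,x)$ lie in a Fr\'echet space $\BB$ with $C_c^\infty(\sigma)\subset\BB\subset H^1_0(\sigma)$. Both inclusions are continuous, and the first one is dense.}
\medskip

In Case 1 all spaces of such functions are taken real. For example, $\BB$ can be $H_0^s(\sigma)$, $s\ge1$, or the space of Schwartz functions vanishing outside $\sigma$. As in \cite{Tr}, $a$ is continuous in $\nu$ and vanishes on the boundary of $\sigma$.

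Let $\PP$ be the space of smooth maps $p=(U,a):N\to\mR\times\BB$ with finite norm $\sup_x(|U|+\|a\|_{H^1})$. This norm and the $C^\infty$-convergence on compact sets make $\PP$ a Fr\'echet space. A subset of $\PP$ is {\it residual} if it contains a countable intersection of open dense sets.

We write $Z=(z,\zeta)$ and
$\check\zeta(y)=(2\pi)^{-1/2}\int e^{-i\nu y}\zeta(\nu)\,d\nu$. A free wave $e^{i\nu t}\zeta$ then becomes the travelling wave $\check\zeta(y-t)$. We call a solution $Z(t)$, $t\in\mR$, {\it non-radiating} if $z(\mR)$ is precompact and
\begin{equation}\label{nr}
 \check\zeta(y,t)=\int_{-\infty}^0\check a(y+s,x(t+s))\,ds
        =-\int_0^{\infty}\check a(y+s,x(t+s))\,ds .
\end{equation}
This means that there are neither incoming nor outgoing waves.

\begin{theo}\label{th1}
Let {\bf H1}--{\bf H4} hold and $p\in\PP$. Every initial condition in $T^*M\times L_2(\sigma)$ determines a unique global solution, and $H$ is constant on it. For some $\zeta_+\in L_2(\sigma)$ the curve $(z(t),\zeta(t)-e^{i\nu t}\zeta_+)$, $t\ge0$, is precompact. Its $\omega$-limit set $\Omega$ is a connected union of orbits of non-radiating solutions, all with the same energy. The same holds for $t\to-\infty$.
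\end{theo}

The {\it harmonics} of a solution with minimal period $T>0$ are the numbers $2\pi j/T$, $j=1,2,\ldots$

\begin{theo}\label{th2}
Let {\bf H1}--{\bf H4} hold. For $p$ in a residual subset of $\PP$ every non-radiating solution is an equilibrium or is periodic. A periodic one has at most one harmonic in $\sigma$ in Case 1, and none in Case 2.
\end{theo}

\begin{theo}\label{th3}
Let {\bf H1}--{\bf H4} hold. For $p$ in a residual subset of $\PP$ every solution of finite energy satisfies
$$
 \dist\Big(\big(z(t),\,\zeta(t)-e^{i\nu t}\zeta_\pm\big),\ \Gamma_\pm\Big)\to0,
 \qquad t\to\pm\infty,
$$
in $T^*M\times L_2(\sigma)$. Here $\zeta_\pm\in L_2(\sigma)$, and each of $\Gamma_\pm$ is a single equilibrium or a single periodic orbit as in Theorem \ref{th2}.
\end{theo}

{\bf Some explanations}. The heuristic argument about combination frequencies meets two obstacles. First, the thermostat is driven by functions of $x$, not by functions of the full state $Z$. An aperiodic curve $x(t)$ which retraces its own path can have a spectral gap common to all functions $g(x(t))$. We exclude such retracing by adding a Weierstrass type series to the interaction. Its effect is that the shape of a short arc of the path records the state of the thermostat.

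Second, a perturbation must destroy all aperiodic solutions at once, and these need not form a finite-dimensional family. We compare two quantities. At suitable precisions $e^{-L}$ there are at most $e^{C\sqrt q L}$ distinguishable solutions with return time $q$. Each of them radiates under a random additional coupling, except with probability $e^{-cqL}$. Balancing a covering number against a probability is the usual device of embedding theorems \cite{SYC}. Solutions with moderate periods are treated separately, by a variational argument.

\section{Examples}\label{sec:exa}

\subsection{Unbounded spectrum}

Completing the square in (\ref{H}), we get
\begin{equation}\label{eff}
 H=H_{\rm eff}(z)+\tfrac12\|\zeta-ia/\nu\|^2,\qquad
 H_{\rm eff}=H_0+U-\tfrac12\|a/\nu\|^2 .
\end{equation}
The equilibria are the critical points of $H_{\rm eff}$, with $\zeta=ia/\nu$.

\begin{cor}
If $\sigma$ contains a half-line, then for generic $p$ and every solution of finite energy $z(t)$ tends to critical points of $H_{\rm eff}$ as $t\to\pm\infty$.
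\end{cor}

Indeed, every periodic solution has infinitely many harmonics in $\sigma$. \qed

For the present class of systems this is the attraction to stationary states conjectured in \cite{KoKo}. It applies to the Klein--Gordon spectrum $\sigma=(\nu_0,\infty)$, with one thermostat and many degrees of freedom. It also applies to the string $\ph_{tt}=\ph_{yy}+k(y,x)$, $y>0$, with a fixed end. There $a$ is the sine transform of $k$, and $\BB=H^1_0(0,\infty)$ corresponds to $(1+y)k\in L_2$.

\subsection{One band}

Let $\sigma=(\nu_1,\nu_2)$, as for a semi-infinite harmonic chain. Then periodic orbits cannot be omitted from Theorem \ref{th3}. Suppose that $H_0$ has a periodic orbit with frequency greater than $\nu_2$ which is nondegenerate on its energy level. It is a nondegenerate critical circle of the action (\ref{S}) with $p=0$, and near it no denominator in (\ref{S}) vanishes. Hence it persists for all small $p$, and (\ref{zetak}) gives a periodic solution of the total system. This is the mechanism of \cite{MA}. In contrast, for generic $p$ no quasiperiodic or chaotic motion of $H_0$ persists as a final motion, however narrow the band is.

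\section{Proof of Theorem \ref{th1}}\label{sec:dec}

We use the Duhamel formula in both directions of time, as Tao \cite{Tao} does for the Schr\"odinger equation in high dimensions.

By Hardy's inequality $\|a/\nu\|\le2\|a\|_{H^1}$. The equations for $(z,e^{-i\nu t}\zeta)$ are locally Lipschitz, and differentiation shows that $H$ is conserved. By (\ref{eff}) and {\bf H2}, $z$ stays in a compact set $Q$ and $\zeta$ is bounded. So the solution is global.

We put
$$
 A(y)=\sup_{x\in\pi(Q)}|\check a(y,x)|,\qquad
 A_*(y)=\int_{|s|>|y|}A(s)\,ds .
$$
The Sobolev inequality in $x$ gives $(1+|y|)A\in L_2$. Hence $A\in L_1$, and $A_*\in L_2$ by Hardy's inequality. These norms are bounded by a constant times the norm of $a$ as a $C^{r_0}$-map from a neighborhood of $\pi(Q)$ to $H^1$, where $r_0=2m+3$.

By (\ref{field}),
$\check\zeta(y+t,t)=\check\zeta(y,0)+\int_0^t\check a(y+s,x(s))\,ds$.
As $t\to+\infty$ this converges almost everywhere, and hence weakly in $L_2$, to a function $\check\zeta_+$. For $\eta(t)=\zeta(t)-e^{i\nu t}\zeta_+$ we obtain
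\begin{align*}
 \check\eta(y,t)&=-\int_0^\infty\check a(y+s,x(t+s))\,ds\\
 &=\check\zeta(y-t,0)-\check\zeta_+(y-t)+\int_{-t}^0\check a(y+s,x(t+s))\,ds .
\end{align*}
The first integral is bounded by $A_*(y)$ for $y>0$, and the second one for $y<0$. The two remaining terms tend to zero in $L_2(-\infty,Y)$ for every $Y$.

Any sequence $t_k\to+\infty$ has a subsequence for which $z(t_k+\cdot)$ converges locally uniformly. By dominated convergence $\eta(t_k+t)$ then converges in $L_2$, and the limit satisfies (\ref{nr}). The free wave tends weakly to zero. Therefore the limit is a solution, and its energy is $H(Z(0))-\frac12\|\zeta_+\|^2$. The $\omega$-limit set of a precompact curve is connected. Negative times are treated in the same way. \qed

\section{Spaces of parameters}\label{sec:spaces}

Until Section \ref{sec:end} we fix a set $Q=\{H_0\le n\}$ and a compact smooth domain $N'\subset N$ with $\pi(Q)$ in its interior. Let $\psi$ be a smooth function supported in $N'$ and equal to $1$ near $\pi(Q)$. We embed $T^*M$, and with it $N$, properly in some $\mR^D$.

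For $r\ge r_0$ let $\PP^r$ be the space of $C^r$-maps $N\to\mR\times H_0^1(\sigma)$ supported in $N'$. Let $X(p)$ be the set of non-radiating solutions with $z(\mR)\subset Q$. By (\ref{nr}), such a solution is an equilibrium if $x(t)$ is constant.

\begin{lem}\label{lem:comp}
Let $p_k\to p$ in $\PP^{r_0}$ and $Z_k\in X(p_k)$. Then a subsequence converges locally uniformly to some $Z\in X(p)$, and along it $z_k\to z$ in $C^1_{\rm loc}$.
\end{lem}

{\it Proof}. By (\ref{nr}), $|\check\zeta_k|$ is bounded by the function $A_*$ of $p_k$. So the derivatives $\dot z_k$ are bounded, and a subsequence of $z_k$ converges. The functions $A$ and $A_*$ of $p_k-p$ tend to zero in $L_1$ and $L_2$ respectively. We pass to the limit in (\ref{nr}) by dominated convergence, and use continuous dependence on initial data and parameters. \qed

A {\it window} $F$ is a finite union of bounded open intervals with $\overline F\subset\sigma$. Let $\GG(F)$ be the Hilbert space obtained by completing, in the norm
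$$
 \|b\|_\GG=\big\|e^{|y|^{0.99}}\,\check b\big\| ,
$$
the set of those $b\in C_c^\infty(F)$ for which this norm is finite. It is continuously embedded in $C_c^\infty(\sigma)$. It contains all Gevrey functions of order sufficiently close to $1$ with compact support in $F$, so bump functions are available. The weight is submultiplicative. Hence multiplication by $\nu^{\pm1}$ is bounded on $\GG(F)$, and
$$
 \|b\cos k\nu\|_\GG\le e^{1+|k|}\|b\|_\GG,\qquad
 |(\overline b_1b_2)^\vee(y)|\le\|b_1\|_\GG\|b_2\|_\GG\,e^{-|y|^{0.99}} .
$$
Taking a cutoff for $b_1$, we also get $|\check b(y)|\le C\|b\|_\GG\, e^{-|y|^{0.99}}$.

For $r_0\le r\le\infty$ let $\PP^r_F$ be the space of $C^r$-maps $N\to\mR\times\GG(F)$ supported in $N'$. We put $\beta=64/65$.

\begin{lem}\label{lem:mem}
For $p$ in a bounded subset of $\PP_F^{r_0}$ there is a common constant $\Lambda$ with the following property. If $Z,Z'\in X(p)$ and $d=z-z'$, then $|d|,|\dot z|\le\Lambda$, $\;|\check\zeta(y,t)|\le\Lambda e^{-|y|^\beta}$, and
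\begin{equation}\label{mem}
 |\dot d(t)|\le\Lambda|d(t)|+\Lambda\int_0^\infty e^{-2s^\beta}|d(t-s)|\,ds .
\end{equation}
\end{lem}

{\it Proof}. The bound for $\check\zeta$ follows from (\ref{nr}). Substitute the first formula (\ref{nr}) into the equation for $z$. The resulting memory kernel consists of $x$-derivatives of $\im\int\nu^{-1}e^{i\nu s}\,\overline{a(\nu,x)}\,a(\nu,x')\,d\nu$, taken at $x=x(t)$, $x'=x(t-s)$. The kernel and its Lipschitz constant are $O(e^{-s^{0.99}})$. \qed

Below we consider closed sets $B\subset\PP^{r_0}$ such that the condition $p\in B$ involves only the germ of $p$ at $\pi(Q)$. We call such a set {\it thin} if for every window $F$ and every $p\in\PP_F^\infty$ there is a window $F'\supset F$ such that, for each finite $r$, $p$ is a limit in $\PP^r_{F'}$ of points outside $B$. Since $B$ is closed, these points can be taken smooth. So $p$ is also such a limit in $\PP^\infty_{F'}$.

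\begin{lem}\label{lem:thin}
If $B$ is thin, then $\{p\in\PP:\psi p\notin B\}$ is open and dense in $\PP$.
\end{lem}

{\it Proof}. Openness is clear. By {\bf H4} we can approximate $\psi a$ by finite sums $\sum b_k(\nu)g_k(x)$ with $b_k\in C_c^\infty(\sigma)$. After mollifying the $b_k$ with a Gevrey bump, we get an approximation of $\psi p$ in some $\PP_F^\infty$, and then one by some $p'\in\PP^\infty_{F'}\setminus B$. The parameter $p'+(1-\psi)p$ is close to $p$ and equals $p'$ near $\pi(Q)$. \qed

\section{Separation of trajectories}\label{sec:sep}

Fix a window $F$ and a function $\chi\in\GG(F)$ which is positive on $F$ (a convergent series of bumps). On the states of solutions from $X(p)$, $p\in\PP_F^r$, we use the metric
$$
 \varrho(Z,Z')=|z-z'|+\|\chi\,(\zeta-\zeta')\| .
$$
In Case 1 the system is reversible. If $\iota(x,\dot x,\zeta)=(x,-\dot x,-\overline\zeta)$, then $X(p)$ contains $\iota Z(-t)$ together with $Z(t)$. We put
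$\varrho_*(Z,Z')=\min\{\varrho(Z,Z'),\varrho(Z,\iota Z')\}$ in Case 1, and $\varrho_*=\varrho$ in Case 2.

We call $p\in\PP_F^r$ {\it separating} if there are $C_*,K_*$ such that all $Z,Z'\in X(p)$ have the following properties.
\medskip

{\bf S1}. $\varrho(Z(t),Z'(t))\le e^{C_*|t|}\varrho(Z(0),Z'(0))$.
\smallskip

{\bf S2}. {\it For every integer $K\ge K_*$ the measure of the following set $E$ is at most $1/K$. It consists of those $t\in[0,1]$ for which $|\dot x(t)|\ge1/K$ and there is $t'\in[0,1]$ with}
$$
 |x(t)-x'(t')|\le e^{-K^7},\qquad \varrho_*(Z(t),Z'(t'))\ge e^{-K}.
$$

\begin{prop}\label{prop:sep}
For $r_0\le r<\infty$ separating parameters are dense in $\PP_F^r$.
\end{prop}

{\it Proof}. {\bf 1. The perturbation}. We start from a smooth parameter with $a=\sum b_k(\nu)g_k(x)$, a finite sum with $b_k\in C_c^\infty(F)\cap\GG(F)$. Such parameters are dense.

For each unit tangent vector $e$ at a point of $\pi(Q)$ we choose a chart with two distinguished coordinates $u,v$. In Case 2 they are conjugate Darboux coordinates with $du(e)\ne0$. In Case 1 we require
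$$
 du(e)\ne0,\qquad dv(e)\ne0,\qquad \langle du,dv\rangle\equiv0 .
$$
This is possible since $m\ge2$: take $u$ such that $\nabla u$ is neither parallel nor orthogonal to $e$, and take for $v$ a suitable first integral of $\nabla u$. By compactness finitely many charts suffice, with uniform bounds. We extend their coordinates $u$ to smooth functions $u_i$ supported in $N'$.

Choose $\omega\le1$ with $F\subset(0,\pi/\omega)$. Let $l_1,l_2,\ldots$ be the functionals
$\int\chi\cos(k\omega\nu)\im\zeta\,d\nu$, $k\ge0$, listed by increasing $k$. In Case 2 we also include those with $\re\zeta$ in place of $\im\zeta$. We put $l_0\equiv1$ and $\lambda_n=e^{n^2}$, and add to $H$ the series
\begin{equation}\label{W}
 \eps\sum_{n\ge1}e^{-j(n)}\,l_{j(n)}(\zeta)\;\lambda_n^{-r-1/2}\sin\big(\lambda_nu_{i(n)}(x)\big).
\end{equation}
Here, for $2^k\le n<2^{k+1}$, the pair $(i(n),j(n))$ runs through the first $2^k$ pairs $(i,j)$, $j\ge0$, ordered by increasing $j$. Thus for large $K$ each pair with $j\le K^2$ occurs for some $n\in[K^3,4K^3]$.

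The series changes $p$ by $O(\eps)$ in $\PP_F^r$. We claim that the new parameter is separating for every $\eps>0$. The function $a/\chi$ is bounded in $L_2(F)$ together with two $x$-derivatives, so {\bf S1} follows from Gronwall's inequality. On $X(p)$ the functions $z(t)$ and $\zeta(t)$ are uniformly bounded in $C^r$ and $C^{r+1}$ respectively. By Lemma \ref{lem:mem},
\begin{equation}\label{tail}
 |l_j(\zeta)|\le Ce^{-j^{3/4}} .
\end{equation}
Suppose that {\bf S2} fails for some large $K$. The constants below do not depend on $K,Z,Z'$, and primes refer to the second solution.

{\bf 2. Reduction to two graphs}. Cut $[0,1]$ into intervals of length about $c/K$, with $c$ small. One of them meets $E$ in measure at least $c_1K^{-2}$. On it $x(t)$ stays in one chart, and $|\dot u|\ge c_1/K$. In Case 1 also $|\dot v|\ge c_1/K$. The values of $u$ on this part of $E$ fill a set of measure at least $c_2K^{-3}$.

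Cut the interval of $t'$ into $K^4$ equal pieces, and keep those on which $x'$ comes close to our arc. If $|\dot u'|\le K^{-4}$ somewhere on a piece, then $u'$ varies on it by $O(K^{-8})$. All such pieces account for a set of values of $u$ of measure $O(K^{-4})$. So some piece with $|\dot u'|>K^{-4}$ accounts for a set of measure at least $c_3K^{-7}$.

We discard the values within $Ce^{-K^7}$ of the ends of this piece, and move $t'$ by $O(K^4e^{-K^7})$ to make $u'=u$. Now both arcs are parametrized by $u$ in a common interval $\Delta$, $|\Delta|\le1$. On a set $\Sigma\subset\Delta$ of measure at least $c_4K^{-7}$ we have
\begin{equation}\label{Sigma}
 |x-x'|\le e^{-K^7/2},\qquad \varrho_*(Z,Z')\ge\tfrac12e^{-K}.
\end{equation}
Remove from $\Sigma$ all dyadic subintervals of $\Delta$ in which its density is less than $K^{-8}$. This removes measure at most $K^{-8}$, so the remaining set $\Sigma_0$ has measure at least $K^{-8}$.

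{\bf 3. The highest derivative}. In Case 2 we have $v_u=-H_u/H_v$. In Case 1 we have $v_{uu}=(\ddot v-v_u\ddot u)/\dot u^2$, where the accelerations are given by the equations of motion. Differentiate these identities $r-1$ and $r-2$ times respectively. The result is linear in the $x$-derivatives of order $r$ of (\ref{W}), and all its other ingredients are Lipschitz. Therefore on each arc
\begin{equation}\label{vr}
 \frac{d^rv}{du^r}=f_0(u)+\sum_{n\ge1}f_n(u)\,\lambda_n^{-1/2}\sin^{(r)}\big(\lambda_nu_{i(n)}(x)\big),
\end{equation}
where all $f_n$ and their Lipschitz constants are bounded by $K^C$.

Suppose that $u_{i(n)}$ is the coordinate $u$ of our chart. Then the $n$-th term of (\ref{W}) does not contribute to $H_v$ in Case 2, or to $\ddot v$ in Case 1. Hence $f_n=\eps e^{-j(n)}\mu\, l_{j(n)}(\zeta)$, where
$$
 \mu=\langle du,du\rangle\,v_u/\dot u^2\quad\mbox{in Case 1},\qquad
 \mu=-1/H_v\quad\mbox{in Case 2}.
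$$
On the first arc $|\mu|\ge K^{-C}$.

{\bf 4. Reading the thermostat}. Take $u_0\in\Sigma_0$ and $j\le K^2$. Choose $n\in[K^3,4K^3]$ with $u_{i(n)}=u$ and $j(n)=j$. Consider a dyadic interval containing $u_0$ of length between $1/\lambda_n$ and $2/\lambda_n$. On it the $k$-th term of (\ref{vr}) varies by at most $K^C\lambda_k^{1/2}/\lambda_n$ for $k<n$, and by at most $K^C\lambda_k^{-1/2}$ for $k>n$. The functions $f_0,f_n$ vary by at most $K^C/\lambda_n$. The sum of these variations is $O(K^Ce^{-n}\lambda_n^{-1/2})$. Integrating $r$ times and putting $s=\lambda_nu$, we get
$$
 \lambda_n^{r+1/2}(v-v')=P(s)+\vartheta\sin s+O(K^Ce^{-n}),\qquad
 \vartheta=f_n(u_0)-f_n'(u_0),
$$
with a polynomial $P$ of degree at most $r$.

Since $\lambda_n\le e^{16K^6}$, (\ref{Sigma}) shows that $|P+\vartheta\sin|\le K^Ce^{-n}$ on a set of measure at least $K^{-8}$, contained in an interval of length at most $2$. This set has $r+2$ points at mutual distances at least $cK^{-8}$, lying in an interval on which $|\sin^{(r+1)}|\ge cK^{-8}$. The divided difference over these points annihilates $P$ and gives $|\vartheta|\le K^Ce^{-n}$. Thus on $\Sigma_0$
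$$
 |\mu\,l_j(\zeta)-\mu'\,l_j(\zeta')|\le e^{-K^3/2},\qquad 0\le j\le K^2 .
$$
For $j=0$ this says that $|\mu-\mu'|\le e^{-K^3/2}$. It follows that $|l_j(\zeta-\zeta')|\le e^{-K^3/3}$ for $1\le j\le K^2$. In Case 2, (\ref{tail}) and Parseval's identity give $\|\chi(\zeta-\zeta')\|\le e^{-5K}$, which contradicts (\ref{Sigma}).

{\bf 5. Velocities in Case 1}. The same argument shows that the functions $\Xi=(x,\chi\im\zeta)$ and $\Xi'$ differ on $\Sigma_0$ by at most $e^{-5K}$. Their $C^2$-norms in $u$ are at most $K^C$. The set $\Sigma_0$ contains two points at a distance between $K^{-9}e^{-2K}$ and $e^{-2K}$. Hence $\Xi_u-\Xi'_u=O(K^Ce^{-2K})$ at these points.

Since $|v_u|\ge c/K$, the estimate for $\mu-\mu'$ now gives $\dot u'=\pm\dot u+O(K^Ce^{-2K})$. So $\dot\Xi'=\pm\dot\Xi+O(K^Ce^{-2K})$. By (\ref{field}), $\dot\Xi=(\dot x,\nu\chi\re\zeta)$. Therefore $\varrho_*(Z,Z')=O(K^Ce^{-2K})$, which again contradicts (\ref{Sigma}). \qed

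\section{Periodic solutions}\label{sec:per}

For $\delta>0$ let $\LL_\delta(p)$ be the set of pairs $(Z,T)$ such that $Z\in X(p)$ is $T$-periodic, $\delta\le T\le1/\delta$, and
$$
 \max_t|z(t+T/k)-z(t)|\ge\delta/k,\qquad k=2,3,\ldots
$$
This set is compact, and $T$ is the minimal period of $Z$. Any compact family of non-constant periodic solutions from $X(p)$ with continuous minimal period lies in some $\LL_\delta(p)$. Indeed, for large $k$ use the uniform $C^2$-bound for $z$, and for the other $k$ use continuity.

The {\it distance} between two periodic solutions is the Hausdorff distance between their orbits. In Case 1 each orbit is first united with its image under $\iota$. For a compact set $I_*\subset\sigma$ we define three subsets of $\PP^{r_0}$.
\medskip

$B_{\rm eq}$: the function $H_{\rm eff}$ has a degenerate critical point in $Q$.
\smallskip

$B_{\rm res}(\delta,I_*)$: some element of $\LL_\delta(p)$ has at least two harmonics (Case 1), or at least one (Case 2), in $I_*$.
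\smallskip

$B_{\rm con}(\delta)$: the energy is constant on a compact connected subset of $\LL_\delta(p)$ which has three elements at mutual distances at least $\delta$.

\begin{prop}\label{prop:per}
These sets are closed. For every window $F\supset I_*$ their intersections with $\PP_F^\infty$ are nowhere dense in $\PP_F^\infty$. In particular, they are thin.
\end{prop}

{\it Proof}. Closedness follows from Lemma \ref{lem:comp}, since a Hausdorff limit of compact connected sets is connected. For $B_{\rm eq}$ the rest is the density of Morse functions, applied to $U$. We turn to the other two sets.

{\bf 1. A preliminary perturbation}. Let $\lambda=2\pi/T$. For a function $g$ on $N$ let $g_j$ be the $j$-th Fourier coefficient of $g(x(t))$. Let $\OO$ be the set of $p$ with the following properties.

(a) For each element of $\LL_\delta(p)$ and each $1\le j\le\delta^{-1}\sup F$ there is a real smooth $g$ with $g_j\ne0$.

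(b) If three elements of $\LL_\delta(p)$ are at mutual distances at least $\delta$, then none of their paths $x(\mR)$ is covered by the other two.

By Lemma \ref{lem:comp} the set $\OO$ is open in $\PP^{r_0}$. Let us check that it contains all separating parameters. Letting $K\to\infty$ in {\bf S2}, we see that for almost every $t_0$ with $\dot x(t_0)\ne0$ the equality $x(t_0)=x'(t')$ implies $\varrho_*(Z(t_0),Z'(t'))=0$. This gives (b).

Now take $Z'=Z$. Then $x(t_0)$ is visited once per period, unless we are in Case 1 and the orbit is $\iota$-invariant. In that situation $x(t)$ is even after a shift of time, and $x(t_0)$ is visited only at $\pm t_0$. We can then choose $t_0$ with $\cos j\lambda t_0\ne0$. In both situations a narrow non-negative bump $g$ at $x(t_0)$ gives (a).

By Proposition \ref{prop:sep} and smoothing, $\OO\cap\PP_F^\infty$ is dense in $\PP_F^\infty$.

{\bf 2. The action}. Let $p\in\PP_F^\infty$, and let $a_k(\nu)$ be the Fourier coefficients of $a(\nu,x(t))$. For a $T$-periodic solution (\ref{field}) gives
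\begin{equation}\label{zetak}
 \zeta=\sum_{k\in\mZ}\frac{ia_k(\nu)}{\nu-k\lambda}\,e^{ik\lambda t}.
\end{equation}
Since $\zeta\in L_2$, all the numbers $R_k:=a_k(k\lambda)$ vanish.

We regard $a_k,R_k,g_k$ as functions of $T$ and of the loop $\gamma(\theta)=z(T\theta)$, $\gamma\in H^1(\mR/\mZ,T^*M)$. Let $\alpha$ be the Liouville form. We put
\begin{equation}\label{S}
 S(\gamma,T,h)=\oint_\gamma\alpha-T\int_0^1(H_0+U-h)\,d\theta
  +\frac T2\sum_{k\in\mZ}\vp\int\frac{|a_k(\nu)|^2\,d\nu}{\nu(\nu-k\lambda)} .
\end{equation}
The last term is a continuous quadratic form of $a(\cdot,\pi\gamma)\in L_2(\mR/\mZ,\GG(F))$ which depends smoothly on $T$. So the $L_2$-gradient $\nabla_\gamma S$ is smooth. Its linearization at a zero is a first order elliptic operator plus a bounded operator in $L_2$. Hence it is Fredholm, and it defines a symmetric form $S''$.

A periodic solution with energy $h$ is a critical point of $S$ in $(\gamma,T)$. Indeed, since $R_k=0$, the principal values in the first derivatives of $S$ are ordinary integrals. By (\ref{zetak}), $\nabla_\gamma S=0$ is Hamilton's equation for $z$. The identity
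$$
 \frac{\partial}{\partial T}\,\frac T{\nu-k\lambda}
 =\frac2{\nu-k\lambda}-\frac\nu{(\nu-k\lambda)^2}
$$
gives $\partial_TS=h-H$.

Consider the following countably many systems:
\begin{align}
 &\nabla_\gamma S=0,\quad R_{j_1}=R_{j_2}=0,\label{sys1}\\
 &\nabla_{\gamma_i,T_i}S(\gamma_i,T_i,h)=0,\quad S(\gamma_i,T_i,h)=S_0,\qquad i=1,2,3.\label{sys2}
\end{align}
The unknowns are $(\gamma,T)$ in (\ref{sys1}), and the $(\gamma_i,T_i)$, $h$, $S_0$ in (\ref{sys2}). We apply Lemma \ref{lem:sard} to the family $p+\sum\eps_kw_kp_k$, $w\in\ell_2$, where $\{p_k\}$ is dense in $\PP_F^\infty$ and $\eps_k>0$ decrease fast enough. The ranges of the linearizations are closed. So a dense set of parameters in $\OO\cap\PP_F^\infty$ has this property:
\smallskip

$(*)$ {\it at each solution of (\ref{sys1}) or (\ref{sys2}) the linearized system is solvable for every variation of $p$ in $\PP_F^\infty$, and for every limit of the resulting right-hand sides.}
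\smallskip

We show that such a parameter lies in neither $B_{\rm res}$ nor $B_{\rm con}$.

{\bf 3. Resonances}. Suppose that $p\in B_{\rm res}$. In Case 1 let $j_1\lambda\ne j_2\lambda$ be harmonics in $I_*$. By (a) there are real functions $g^1,g^2$, supported in $N'$, such that the numbers $c_s=g^s_{j_s}$ have modulus one. In Case 2 take $j_1=j_2$, choose $g^1$ in the same way, and put $g^2=ig^1$. For a variation $V$ of the loop we put $\ph_s(V)=\re(\overline c_s\,D_\gamma R_{j_s}V)$.

Given $\xi,\eta\in\mR^2$, take real compactly supported Gevrey functions $b_s$ with
$$
 b_s(0)=\xi_s,\qquad \vp\int b_s(\nu)\,\frac{d\nu}\nu=\frac{j_s\lambda}{T}\,\eta_s ,
$$
and vary $a$ in the direction $\sum_sb_s\big((\nu-j_s\lambda)/\eps\big)g^s(x)$. For small $\eps$ the variation of $\re(\overline c_sR_{j_s})$ is $\xi_s$. In the variation of (\ref{S}) due to the $s$-th summand, the terms with $k\ne j_s$ have sum $O(\eps)$. As $\eps\to0$, the whole variation tends, together with its $L_2$-gradient in $\gamma$, to
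$\sum_s\eta_s\re\big(\overline{g^s_{j_s}(\gamma)}\,R_{j_s}(\gamma)\big)$.
Since $R_{j_s}=0$ on our solution, the differential of this limit is $\sum\eta_s\ph_s$.

By $(*)$ the linearized system (\ref{sys1}) is solvable for every $(\xi,\eta)\in\mR^4$, and the solution can be chosen linear in $(\xi,\eta)$. The variation of $T$ vanishes on a subspace of dimension at least three. On this subspace the variation $V$ of the loop satisfies
$$
 S''(V,\cdot)=-\sum_s\eta_s\ph_s,\qquad \ph_s(V)=-\xi_s .
$$
So $S''(V,V')=\eta\cdot\xi'$. Since $S''$ is symmetric, the symplectic form $\eta\cdot\xi'-\eta'\cdot\xi$ vanishes on a three-dimensional subspace of $\mR^4$. This is impossible.

{\bf 4. Continua}. Suppose that $p\in B_{\rm con}$, and let $h$ be the common energy. By the Fredholm property, the critical set of $S(\cdot,\cdot,h)$ lies locally in smooth finite-dimensional manifolds. By Sard's theorem the critical values have measure zero. So $S$ is constant on our connected set, and its three distinguished elements solve (\ref{sys2}).

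Vary $U$ in an arbitrary direction $g$. By $(*)$ there are numbers $\dot h,\dot S_0$ with
$$
 \int_0^{T_i}g(x_i(t))\,dt=T_i\dot h-\dot S_0,\qquad i=1,2,3 .
$$
The right-hand sides lie in a fixed plane in $\mR^3$. By (b) the left-hand sides fill $\mR^3$, a contradiction. \qed

\section{Aperiodic solutions}\label{sec:aper}

Fix a compact interval $I_0\subset\sigma$ of positive length. Choose $T_0\ge1$ such that every solution with minimal period greater than $T_0$ has two harmonics in $I_0$. We call $Z$ {\it $\delta$-aperiodic} if
$$
 \dist(Z(t),Z(0))\ge\delta\quad\mbox{for all } t\in[T_0,2T_0].
$$
Such a solution can be periodic only with a period greater than $T_0$. Let $B_{\rm ap}(\delta)$ be the set of $p$ for which $X(p)$ contains a $\delta$-aperiodic solution. It is closed by Lemma \ref{lem:comp}.

\begin{prop}\label{prop:aper}
The set $B_{\rm ap}(\delta)$ is thin.
\end{prop}

The proof uses an additional coupling $a_1$, supported in a part of $\sigma$ where $a$ vanishes. The wave which it emits along a path $x(t)$ is
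$$
 R(y)=\int_{-\infty}^\infty\check a_1(y+s,x(s))\,ds .
$$

\subsection{A random coupling}

\begin{prop}\label{prop:kill}
Let $F,I$ be windows, $\Lambda>0$ and $0<\tau<1$. There is $\ell$ with the following property. Let $p\in\PP_F^r$, $r<\infty$, be separating and satisfy the estimates of Lemma \ref{lem:mem} with the constant $\Lambda$. Then for some $(0,a_1)\in\PP_I^r$ every $Z\in X(p)$ with
\begin{equation}\label{speed}
 |\dot x|\ge\tau\ \mbox{ on }[0,\tau]
\end{equation}
and $R\equiv0$ has a period in $[1,\ell]$.
\end{prop}

{\it Proof}. Fix a real nonzero $b\in\GG(I)$. In this proof $c$ and $C$ depend only on $Q,\Lambda,\tau,b$, and $\ell$ is large in terms of them. The constants $C_*$ and the lower bound for the integer $K$ may also depend on $p$ and $r$.

{\bf 1. The choice of scales}. Let $Y$ be the set of $Z\in X(p)$ which satisfy (\ref{speed}) and have no period in $[1,\ell]$. Let $q_K(Z)$ be the largest integer $q\le\sqrt K$ such that
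$$
 \varrho(Z(t),Z(0))>e^{-K}\quad\mbox{for }1\le t\le q .
$$
For $Z\in Y$ we have $q_K\ge\ell$ for all large $K$. Moreover, $q_{K^{16}}\le q_K^{32}$ for arbitrarily large $K$. Otherwise the positive ratio $\log q_K/\log K$ would at least double at each step $K\mapsto K^{16}$, although it never exceeds $1/2$. Thus each $Z\in Y$ belongs, for arbitrarily large $K$, to one of the sets
$$
 Y_{K,q}=\{Z\in Y:\ q_K=q,\ q_{K^{16}}\le q^{32}\},\qquad \ell\le q\le\sqrt K .
$$

{\bf 2. The number of solutions}. We put $L=K^8$. We claim that $Y_{K,q}$ splits into at most $e^{C\sqrt q\,L}$ classes, in each of which
\begin{equation}\label{class}
 |z(t)-z'(t)|\le e^{-L}\quad\mbox{for }|t|\le2L^{1/\beta}.
\end{equation}
If $q^{32}\ge L$, this follows from Lemma \ref{lem:count}(a). Otherwise $q_{K^{16}}\le q^{32}<L$. Then each $Z\in Y_{K,q}$ has a return $\varrho(Z(\theta),Z(0))\le e^{-L^2}$ with $1\le\theta\le q^{32}+1$. By {\bf S1} we can apply Lemma \ref{lem:count}(b) with $P=q^{32}+1$. We fix one representative in each class.

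{\bf 3. An isolated pulse}. Let $Z\in Y_{K,q}$. By {\bf S1}, if $t,t'\in[-q,q]$ and $1\le|t-t'|\le q$, then
\begin{equation}\label{far}
 \varrho(Z(t),Z(t'))\ge e^{-K-C_*q}\ge e^{-3K/2}.
\end{equation}
Suppose that $t\in[0,1]$, $|t'|\le q/4$ and $\varrho_*(Z(t),Z(t'))<e^{-2K}$. Then either $|t-t'|<1$, or we are in Case 1 and $\varrho(Z(0),\iota Z(t+t'))\le C_*e^{-2K}$. By (\ref{far}), any two sums $t+t'$ of the second kind differ by less than $1$. So all such $t'$ lie in a set
$$
 J=[-2,2]\cup[\theta-2,\theta+2]
$$
with some $\theta\in\mR$.

Apply {\bf S2}, with $2K$ in place of $K$, to $Z$ and at most $q$ integer shifts of $Z$. Since $q/(2K)\le\tau/2$, we obtain a set $\Gamma\subset[0,\tau]$ of measure at least $\tau/2$ such that
$$
 |x(t)-x(t')|>e^{-(2K)^7}\quad\mbox{for } t\in\Gamma,\ \ t'\in[-q/4,q/4]\setminus J .
$$
Let $g$ be a mollified indicator function of the neighborhood of $x(\Gamma)$ in $\mR^D$ of radius $\frac12e^{-(2K)^7}$. Its derivatives up to order $r+D+1$ are at most $e^{C_*K^7}$. The function $G(t)=g(x(t))$ takes values in $[0,1]$, equals $1$ on $\Gamma$, and vanishes on $[-q/4,q/4]\setminus J$.

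{\bf 4. Many independent waves}. We put $\Psi(y)=\int\check b(y+s)G(s)\,ds$. Then
\begin{equation}\label{Psi}
 |\Psi(y)|\le C(1+|y|)^{-2}+C(1+|y+\theta|)^{-2},\qquad |y|\le q/8 .
\end{equation}
Moreover, $|\Psi(y_0)|\ge c$ for some $|y_0|\le C$. Indeed, otherwise there would be a sequence of such functions $G$ with $q\to\infty$ and $\Psi\to0$ locally uniformly. A weak-$*$ limit of it is nonzero and compactly supported, and its Fourier transform vanishes on an interval. This is impossible.

Let $\II$ be the set of integers in one of the intervals $[0.01q,0.02q]$ and $[0.04q,0.05q]$, chosen so that $|j+k+\theta|\ge0.02q$ for $j,k\in\II$. Consider the real matrix
$$
 M_{jk}=\re\Big[e^{-i\arg\Psi(y_0)}\big(\Psi(y_0+j-k)+\Psi(y_0+j+k)\big)\Big],\qquad j,k\in\II .
$$
By (\ref{Psi}) its rows and columns have bounded $\ell_1$-norms, so its operator norm is at most $C$. Its diagonal entries are $|\Psi(y_0)|+O(q^{-2})$, so its trace is at least $cq$. Hence at least $cq$ of its singular values are at least $c$.

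{\bf 5. The probability estimate}. Place $N'$ inside a large cube, regarded as a torus $\mathbb T^D$. Let $\gamma_1,\gamma_2,\ldots$ be independent real Gaussian Fourier series, with standard normal coefficients in the trigonometric orthonormal basis of $H^{r+D+1}(\mathbb T^D)$. Their $C^r$-norms have finite mean. We put
$$
 a_1(\nu,x)=2b(\nu)\,\psi(x)\sum_{k\ge1}e^{-2k}\cos(k\nu)\,\gamma_k(x).
$$
Almost surely $(0,a_1)\in\PP_I^r$.

Fix a representative $Z$ and its function $g$. Let $\|g\|_*$ be the norm of $g$ in $H^{r+D+1}$. We can write $\gamma_k=\xi_kg/\|g\|_*+\tilde\gamma_k$, where $\xi_k$ is standard normal and independent of $\tilde\gamma_k$. For $j\in\II$ we get
$$
 \re\big[e^{-i\arg\Psi(y_0)}R(y_0+j)\big]
 =\|g\|_*^{-1}\sum_{k\in\II}M_{jk}\,e^{-2k}\xi_k+\ldots,
$$
where the dots are independent of $(\xi_k)_{k\in\II}$. By step 4 the covariance of this Gaussian vector has at least $cq$ eigenvalues greater than $e^{-C_*K^7}$. Since $L=K^8$, for large $K$
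$$
 \mathbb P\Big(\max_{|y|\le q}|R(y)|\le e^{-L/2}\Big)
 \le\big(\sqrt q\,e^{C_*K^7-L/2}\big)^{cq}\le e^{-cqL/4}.
$$

{\bf 6. Conclusion}. Choose $\ell$ so that $cq/4-C\sqrt q\ge1$ for $q\ge\ell$. By step 2, the probability that the last event occurs for some representative of $Y_{K,q}$ is at most $e^{-L}$. These numbers have a finite sum over $K$ and $q$. By the Borel--Cantelli lemma we can fix $a_1$ such that $\max_{|y|\le q}|R|>e^{-L/2}$ for all representatives with large $K$.

The function $\check a_1$ and its $x$-derivatives are $O(e^{-|y|^{0.99}})$. By (\ref{class}), for $|y|\le q$ the value $R(y)$ varies within a class by $O(e^{-L})$. By step 1, $R\not\equiv0$ for every $Z\in Y$. \qed

\subsection{Proof of Proposition \ref{prop:aper}}

Let $p\in\PP_F^\infty$ and $r_0\le r<\infty$. We may assume that $F\supset I_0$. Since $\overline F$ is compact and $\sigma$ is open, there is a window $I$ with $\overline I\cap\overline F=\emptyset$.

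Let $\UU$ be a sufficiently small neighborhood of $p$ in $\PP_F^r$. There is $\tau>0$ such that, for parameters in $\UU$, every $\delta$-aperiodic solution has $|\dot x|\ge\tau$ on some interval of length $\tau$. This follows from Lemma \ref{lem:comp}, because a limit of such solutions has non-constant $x$. Take $\Lambda$ for $\UU$ from Lemma \ref{lem:mem}, and then $\ell$ from Proposition \ref{prop:kill}.

By Proposition \ref{prop:per} and Baire's theorem, $\UU$ contains a smooth parameter outside all the sets $B_{\rm res}(1/k,I_0)$. For this parameter no $\delta$-aperiodic solution has a period in $[1,\ell]$. By Lemma \ref{lem:comp} the last property is open. So it holds for some separating $p'\in\UU$. Take $a_1$ for $p'$ from Proposition \ref{prop:kill}.

We claim that $p'+\eps(0,a_1)\notin B_{\rm ap}(\delta)$ for small $\eps>0$. Otherwise there are $\delta$-aperiodic solutions for a sequence $\eps\to0$. By (\ref{nr}) the total emitted wave of each of them vanishes. This wave is the sum of two bounded functions: one has spectrum in $\overline F$, and the other is $\eps R$, with spectrum in $\overline I$. Hence $R\equiv0$.

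In the limit we obtain a $\delta$-aperiodic $Z\in X(p')$ with $R\equiv0$. A time shift of $Z$ satisfies (\ref{speed}), so $Z$ has a period in $[1,\ell]$. This contradicts the choice of $p'$. Thus $p$ is a limit in $\PP^r_{F\cup I}$ of points outside $B_{\rm ap}(\delta)$. \qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sec:end}

Let $Q=\{H_0\le n\}$ and $\delta=1/k$, where $n,k$ run through the positive integers, and let $I_*$ run through a compact exhaustion of $\sigma$. We get countably many thin sets $B_{\rm eq}$, $B_{\rm res}$, $B_{\rm con}$, $B_{\rm ap}$. By Lemma \ref{lem:thin} the parameters which avoid all of them form a residual set $\RR\subset\PP$. Let $p\in\RR$.

A non-radiating solution is not $\delta$-aperiodic for any $\delta$, so it has a period in $[T_0,2T_0]$. The assertion on harmonics holds because $p$ avoids the sets $B_{\rm res}$. This proves Theorem \ref{th2}.

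Let $\Omega$ be the limit set from Theorem \ref{th1}. It contains only finitely many equilibria, since $p$ avoids $B_{\rm eq}$. If it contains nothing else, then by connectedness it is one point.

Otherwise let $T^*\le2T_0$ be the supremum of the minimal periods in $\Omega$, and let $\Omega'$ be the set of points with minimal period greater than $T^*/2$. Suppose that points of $\Omega$ tend to a point of $\Omega'$ with period $T$. Any limit of their minimal periods is a positive multiple of $T$ not exceeding $T^*$, so it equals $T$. Hence $\Omega'$ is open in $\Omega$, and the minimal period is continuous on it.

Take an orbit $\Gamma\subset\Omega'$ and suppose that $\Omega\ne\Gamma$. Choose a closed neighborhood of $\Gamma$ in $\Omega$ which lies in $\Omega'$ and differs from $\Omega$. Since $\Omega$ is compact and connected, the component of $\Gamma$ in this neighborhood reaches its boundary. So this component meets more than one orbit, and by connectedness it meets infinitely many. It is compact, and the energy is constant on it. Therefore $\psi p\in B_{\rm con}(\delta)$ for some $Q$ and $\delta$, a contradiction. Thus $\Omega=\Gamma$, and Theorem \ref{th3} follows from Theorem \ref{th1}. \qed

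\section{Two lemmas}\label{sec:lem}

\begin{lem}\label{lem:count}
Let $X(p)$ satisfy the estimates of Lemma \ref{lem:mem}. There is $C=C(\Lambda,D)$ such that for large $L$:

(a) $X(p)$ splits into at most $\exp(CL^{1+1/64})$ classes with the property (\ref{class});

(b) if $1\le P\le L$, then $\exp(CLP^{1/64})$ classes suffice for the set of those $Z$ for which there is $\theta\in[1,P]$ with
$$
 |z(t+\theta)-z(t)|\le e^{-5L}\quad\mbox{for }|t|\le L^{3/2}.
$$
\end{lem}

{\it Proof}. Note that $1/\beta=1+1/64$. We first prove a refinement rule. Let $\eps>0$, $J\ge1$, $T\ge0$, $0<W\le\infty$, and $e^{-W^\beta}\le\eps e^{-J}$.
\smallskip

{\it If any two members of a family differ by at most $\eps$ on $[-W,0]$, then the family splits into at most $\exp C(J^{1/\beta}+T)$ classes whose members differ by at most $\eps e^{-J}$ on $[J^{1/\beta},J^{1/\beta}+T]$.}
\smallskip

We put $\eps(t)=\eps\exp(-\min\{t_+^\beta,J\})$. Then $\eps(t-s)\le e^{s^\beta}\eps(t)$ for $s\ge0$. Suppose that all differences $d$ in a class satisfy $|d(t)|\le\eps(t)$ on $[-W,k]$, where $k\ge0$. For $t\in[k,k+1]$ the times before $k$, including those before $-W$, contribute at most $C\eps(t)$ to the integral in (\ref{mem}). By Gronwall's inequality $|d|+|\dot d|\le C\eps(k+1)$ on $[k,k+1]$.

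A ball of $C^1[0,1]$ is totally bounded in $C[0,1]$. So the class splits into a bounded number of parts in which $|d|\le\eps(k+1)$ on $[k,k+1]$. Induction in $k$ proves the rule.

For (a), shift the time and take $\eps=\Lambda$, $W=\infty$, $J=L+|\log\Lambda|$ and $T=4L^{1/\beta}$.

For (b), first round $\theta$ to a grid with step $e^{-5L}$. This gives at most $e^{6L}$ classes, each with a common approximate period. Within such a class a bound $\eps$ for $d$ on a subinterval of $[-L^{3/2},L^{3/2}]$ of length $P$ gives the bound $\eps+e^{-4L}$ on the whole interval. Apply the rule with $W=L^{3/2}$, $J=P+1$ and $T=P$. As long as $\eps\ge e^{-L}$, it improves the bound on the whole interval from $\eps$ to $\eps e^{-P}$, and multiplies the number of classes by at most $\exp(CP^{1/\beta})$. Starting from $\eps=\Lambda$, we need at most $3L/P$ such steps. \qed

The next lemma rests on the Sard--Smale theorem \cite{Sm}: the regular values of a $C^\infty$ Fredholm map between separable Hilbert manifolds form a residual set.

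\begin{lem}\label{lem:sard}
Let $\UU,\WW$ be separable Hilbert manifolds. Let $\Phi(u,w)$ be a smooth section of a Hilbert bundle over $\UU\times\WW$ such that $D_u\Phi$ is Fredholm at all zeros. Then for $w$ in a residual set $\ran D_w\Phi\subset\ran D_u\Phi$ at every zero $(u,w)$.
\end{lem}

{\it Proof}. At a zero the range of $D\Phi$ is closed and has finite codimension $c$. In a local trivialization let $\Pi$ be the orthogonal projection onto this range. Near the zero the set $\{\Pi\Phi=0\}$ is a manifold, and its projection to $\WW$ is Fredholm.

Consider a nearby zero of $\Phi$ with the same $c$. There $\Pi$ maps $\ran D\Phi$ onto $\ran\Pi$, and it does so injectively because the codimensions agree. So at this zero the tangent space of the manifold is $\ker D\Phi$.

For each $c$, countably many such manifolds cover the zeros with this $c$. Let $w$ be a regular value of all their projections. Then at every zero $(u,w)$ the space $\ker D\Phi$ projects onto $T_w\WW$, which is the assertion. \qed

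\end{document}
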